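\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title{Reset Words of Length $n^{11/4+o(1)}$ for Automata with Transitive
Permutation Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reset word sends all states of a deterministic finite automaton to one
state. If an $n$-state automaton has such a word, the \v{C}ern\'y conjecture
predicts one of quadratic length, but the published general bounds are cubic.
We prove the bound $O(n^{11/4}\log^{3/4}n)$ for all automata whose permutation
letters act transitively on the states, with no further condition on the group
they generate or on the remaining letters. The classical greedy algorithm
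finds a word within this bound.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Throughout the paper, an \emph{automaton} $A=(Q,\Sigma,\delta)$ consists of a
set $Q$ of $n\geq2$ \emph{states}, a finite \emph{alphabet} $\Sigma$, and a
total \emph{transition function} $\delta:Q\times\Sigma\to Q$. The state
reached from $q$ by reading $w\in\Sigma^{\star}$ is written $q\cdot w$. For
$S\subseteq Q$ we put
\[
S\cdot w=\{q\cdot w\mid q\in S\},\qquad
S\cdot w^{-1}=\{q\in Q\mid q\cdot w\in S\}.
\]
The word $w$ \emph{compresses} $S$ if $|S\cdot w|<|S|$, it \emph{collapses}
$S$ if $|S\cdot w|=1$, and it \emph{extends} $S$ if $|S\cdot w^{-1}|>|S|$. A
\emph{reset word} is a word that collapses $Q$, and automata having one are
\emph{synchronizing}.

The central problem of the area is to determine how long a shortest reset word
can be. \v{C}ern\'y \cite{Cer} found automata that need $(n-1)^2$ letters, and
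the \emph{\v{C}ern\'y conjecture} says that none needs more. Pin \cite{Pin}
and Frankl \cite{Fra} proved the upper bound $(n^3-n)/6$. Szyku{\l}a
\cite{Szy18} and Shitov \cite{Shi} lowered its leading coefficient to about
$0.1654$, leaving the exponent unchanged. Recent accounts are given in
\cite{Szy26,Vol}.

Finding a shortest reset word is NP-hard \cite{Epp}. Vorel \cite{Vor} showed
that this is so even for two-letter \emph{Eulerian} automata, in which every
state is entered by exactly $|\Sigma|$ transitions. A standard substitute is
the \emph{greedy algorithm}. It starts with the set $Q$ and repeatedly applies
a shortest word that compresses the current set. Such a word is found in
polynomial time by searching the graph of pairs of states. In a synchronizing
automaton its length is at most $\binom n2$.

In spite of the hardness result, strongly connected synchronizing Eulerian
automata have reset words of length at most $n^2-3n+3$, as proved by Kari
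\cite{Kar}. The reason is that in these automata the average of
$|S\cdot w^{-1}|$ over all words of a given length equals $|S|$. One
additional letter can destroy this identity. We study what happens when
arbitrary letters are added to the most basic Eulerian automata, the strongly
connected ones whose letters are permutations.

The \emph{defect} of a letter $a$ is $|Q\setminus Q\cdot a|$. Letters of
defect $0$ are \emph{permutation letters}, and $\Pi$ denotes the set of all of
them. We say that $A$ is \emph{permutation-transitive} if every state can be
sent to every other state by a word over $\Pi$. \v{C}ern\'y's automata have
this property. The following bounds are known for synchronizing automata of
this class:
\begin{itemize}
\item \emph{Some letter permutes the states in a single cycle.} Dubuc
\cite{Dub} proved the conjectured bound $(n-1)^2$.
\item \emph{The group generated by $\Pi$ has directed diameter $D$.} Rystsov's
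method \cite{Rys} gives $1+(n-2)(n-1+D)$, and Ara\'ujo, Cameron and Steinberg
\cite[Theorem~9.2]{ACS} refined this using representation theory. These bounds
are cubic already when $\Pi$ consists of the adjacent transpositions.
\item \emph{Every letter has defect at most $1$.} Zhu \cite{Zhu} proved the
bound $2n^2-7n+7$. A quadratic bound for automata with the full transition
monoid had been obtained in \cite{GGGJV}.
\end{itemize}
For the class as a whole, we know of no published improvement on the general
cubic bound. We lower the exponent to $11/4$. From now on, let
\[
\lambda=\ln(2n+1).
\]

\begin{thm}\label{thm:main}
Let $A$ be a synchronizing permutation-transitive automaton with $n$ states.
\begin{enumerate}
\item Every set of $k\geq2$ states is compressed by a word of length at most
$50\,(n/k)^2(n\lambda)^{3/2}$.
\item The automaton has a reset word of length at most
\[
10\,n^{11/4}\lambda^{3/4},
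\]
and the greedy algorithm outputs such a word.
\item If every letter has defect at most $d$, then $A$ has a reset word of
length at most $22\,d\,n^{5/2}\lambda^{3/2}$.
\end{enumerate}
\end{thm}

The theorem does not reach the conjectured quadratic bound. Its proof also
depends on the letters of $\Pi$ being injective, so it does not apply to
arbitrary automata. The rest of the paper contains the proof, which is
self-contained.

\section{Main Result}

\subsection{Proof Outline}

We work in $\mathbb{R}^Q$ with the standard inner product. For a vector $v$,
let $\sigma(v)$ be the sum of its coordinates and $\|v\|$ the sum of their
absolute values. The characteristic vector of $S\subseteq Q$ is $[S]$, and
$\one=[Q]$. Inequalities between vectors are meant coordinatewise. A
permutation $g$ of $Q$ acts on vectors from the right by
\[
(v\cdot g)(q\cdot g)=v(q).
\]
This action preserves $\sigma$, $\|\cdot\|$ and the inner product. We identify
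a word over $\Pi$ with the permutation that it induces.

For a letter $b$, define $f_b\in\mathbb{Z}^Q$ by
$f_b(q)=|\{q\}\cdot b^{-1}|$. For $Y\subseteq Q$ and $g\in\Pi^{\star}$ we have
\begin{equation}\label{eq:size}
\left|Y\cdot(bg)^{-1}\right|=\ip{f_b\cdot g}{[Y]}.
\end{equation}
The average of the right-hand side over the group generated by $\Pi$ is $|Y|$.
So if $b$ changes the size of $Y$ under taking preimages, then some word $bg$
extends $Y$. This averaging underlies \cite{Rys,ACS}. The difficulty is to
bound the length of $g$, which Zhu \cite{Zhu} phrased as the time needed for a
chain of cones to stabilize.

We show that length about $|Y|\,n^{3/2}$ is enough. Suppose that
(\ref{eq:size}) never exceeds $|Y|$ for short $g$, and call the shortfall the
\emph{deficit}. We move both $f_b$ and $[Y]$ by short words, obtaining two
growing sets of vectors, and we use the following observations:
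\begin{itemize}
\item If such a set grows slowly, its mean is close to a constant vector. The
errors of the two sets multiply, so the average deficit is at most $|Y|$ times
the \emph{product} of the two growth rates.
\item A small set $Y$ has few images, so their growth rate is small at some
moment.
\item Deficits are nonnegative integers, and they determine the relevant part
of an image of $f_b$. Hence a small average deficit implies that $f_b$ has few
essentially different images.
\end{itemize}
Together they force the logarithm of the number of images of $f_b$ to grow
exponentially, which cannot last long. Repeated extension then gives words
that collapse sets of up to about $n^{1/4}$ states. These words compress every
set of more than about $n^{3/4}$ states. The remaining states are merged pair
by pair.

Several ingredients have precedents, although no result has to be imported
from them. Passing to a radius at which a ball grows slowly is a standard
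device in group theory, see e.g.\ \cite{Bab}. The covering argument in
Lemma~\ref{lem:basis} is modelled on the proof of the uncertainty principle
for finite groups \cite{Mes}. The counting in Lemma~\ref{lem:lower} is in the
spirit of Karger's bound on the number of small cuts \cite{Karger} and its
extension to linear codes by Khanna, Putterman and Sudan \cite{KPS}.

\subsection{Description of the Balls}

Let $\Gamma$ be any set of permutations of $Q$ that generates a transitive
group $G$. The set $\Gamma^{-1}$ of their inverses generates $G$ as well.
Denote by $\Gamma^{\leq t}$ the set of products of at most $t$ members of
$\Gamma$. Since $G$ is finite, each of its elements is such a product for some
$t$. We need two familiar facts:
\begin{enumerate}
\item[(a)] For all $p,q\in Q$ there is $g\in\Gamma^{\leq n}$ with
$p\cdot g=q$.
\item[(b)] For every vector $v$, the set $v\cdot\Gamma^{\leq n}$ spans the
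same space as the orbit $v\cdot G$.
\end{enumerate}
Both hold because the sets $p\cdot\Gamma^{\leq t}$, and likewise the spans of
$v\cdot\Gamma^{\leq t}$, increase strictly with $t$ until they become
constant.

The \emph{balls} of a vector $v$ with respect to $\Gamma$ are the sets
\[
B_i=v\cdot\Gamma^{\leq in}\qquad(i=0,1,2,\dots).
\]
They are sets of vectors, counted without multiplicity. Every
$g\in\Gamma^{\leq n}$ maps $B_{i-1}$ injectively into $B_i$. The \emph{growth
rate} of $B_i$, for $i\geq1$, is
\begin{equation}\label{eq:rate}
\varepsilon_i=1-\frac{|B_{i-1}|}{|B_i|}\leq\ln|B_i|-\ln|B_{i-1}|.
\end{equation}
The first lemma says that a slowly growing ball treats all states almost
equally, and that sparse vectors have slowly growing balls.

\begin{lem}\label{lem:mean}
\leavevmode
\begin{enumerate}
\item For every function $\varphi:\mathbb{R}\to[0,\infty)$, every $i\geq1$ and
every $q\in Q$,
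\[
\frac1{|B_i|}\sum_{u\in B_i}\varphi(u(q))\geq
\frac{1-\varepsilon_i}{n}\sum_{p\in Q}\varphi(v(p)).
\]
\item Let $s,K\geq1$ be integers. If $v\in\mathbb{Z}^Q$ and $\|v\|\leq s$,
then $\varepsilon_i\leq s\lambda/K$ for some $i\in\{1,\dots,K\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\leavevmode
\begin{enumerate}
\item Denote $\Phi=\sum_p\varphi(v(p))$. Each member of $B_{i-1}$ is a
rearrangement of $v$, so some state $p$ satisfies
\[
\sum_{u\in B_{i-1}}\varphi(u(p))\geq|B_{i-1}|\,\Phi/n.
\]
By (a), choose $g\in\Gamma^{\leq n}$ with $p\cdot g=q$. The vectors $u\cdot g$
for $u\in B_{i-1}$ are distinct members of $B_i$, and $(u\cdot g)(q)=u(p)$.
Since $\varphi$ is nonnegative, we get
$\sum_{u\in B_i}\varphi(u(q))\geq|B_{i-1}|\,\Phi/n$. Now divide by $|B_i|$.
\item Each member of $B_K$ is a sum of $s$ vectors, each of which is zero or
of the form $\pm[\{q\}]$. So $|B_K|\leq(2n+1)^s$, and summing (\ref{eq:rate})
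gives $\varepsilon_1+\dots+\varepsilon_K\leq s\lambda$.\qedhere
\end{enumerate}
\end{proof}

The second lemma is a linear counterpart of the first. However we assign costs
to the members of a slowly growing ball, it contains a basis whose cost is not
much more than $n$ times the average.

\begin{lem}\label{lem:basis}
Let $v\neq0$, let $M$ be the span of $v\cdot G$, and let $i\geq1$. For every
cost function $c:B_i\to[0,\infty)$, the set $B_i$ contains a basis of $M$ of
total cost at most
\[
\frac{n}{|B_{i-1}|}\sum_{u\in B_i}c(u).
\]
\end{lem}

\begin{proof}
For a subspace $Z\subseteq M$, let $\supp Z$ be the set of those $u\in B_i$
that are not orthogonal to $Z$. We first prove that every such $Z$ satisfies
\begin{equation}\label{eq:support}
|\supp Z|\geq\frac{|B_{i-1}|}{n}\dim Z.
\end{equation}
It suffices to consider a nonzero subspace $Z$ that minimizes the ratio
$\rho=|\supp Z|/\dim Z$. By (b) the set $B_i$ spans $M$, so $\rho>0$. For any
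$U\subseteq\supp Z$ we have
$\supp(Z\cap U^{\perp})\subseteq(\supp Z)\setminus U$. The minimality of
$\rho$ gives $\rho\dim(Z\cap U^{\perp})\leq\rho\dim Z-|U|$, that is,
\begin{equation}\label{eq:codim}
\dim Z-\dim(Z\cap U^{\perp})\geq|U|/\rho.
\end{equation}

List the members of $\Gamma^{\leq n}$ as $g_1,\dots,g_l$. For each
$u\in B_{i-1}$, the vectors $u\cdot g_1,\dots,u\cdot g_l$ lie in $B_i$ and
span $M$ by (b). So at least one of them lies in $\supp Z$. Let $U_j$ be the
set of those $u\in B_{i-1}$ for which $j$ is the least index with
$u\cdot g_j\in\supp Z$. The sets $U_j$ partition $B_{i-1}$. Put
\[
Z_j=Z\cdot g_j^{-1},\qquad W_0=\{0\},\qquad W_j=Z_1+\dots+Z_j.
\]
Each $u\in U_j$ is orthogonal to $Z_1,\dots,Z_{j-1}$, and therefore
$Z_j\cap W_{j-1}\subseteq Z_j\cap U_j^{\perp}$. Using (\ref{eq:codim}) with
$U=U_j\cdot g_j$, we obtain
\begin{align*}
\dim W_j-\dim W_{j-1}&=\dim Z_j-\dim(Z_j\cap W_{j-1})\\
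&\geq\dim Z_j-\dim(Z_j\cap U_j^{\perp})\geq|U_j|/\rho.
\end{align*}
Summation over $j$ yields $n\geq|B_{i-1}|/\rho$, which proves
(\ref{eq:support}).

Now go through $B_i$ in order of nondecreasing cost, and keep each vector that
is not in the span of the preceding ones. This produces a basis of $M$. For
$\tau\geq0$, let $m(\tau)$ be the number of basis vectors of cost greater than
$\tau$. The members of $B_i$ of cost at most $\tau$ span a subspace of
codimension $m(\tau)$ in $M$. Let $Z$ be its orthogonal complement in $M$.
Every member of $\supp Z$ has cost greater than $\tau$, so (\ref{eq:support})
gives
\[
m(\tau)\leq\frac{n}{|B_{i-1}|}\,\bigl|\{u\in B_i\mid c(u)>\tau\}\bigr|.
\]
Integrating over $\tau\in[0,\infty)$ completes the proof.
\end{proof}

\subsection{From a Deviation to an Excess}

We come to the key statement. The number $\mu$ in it is the average of
$\ip{x\cdot g}{z}$ over the whole group $G$.

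\begin{lem}\label{lem:key}
Let $\Gamma$ generate a transitive group $G$, let $s\geq1$ be an integer, and
let $x,z\in\mathbb{Z}^Q$ satisfy
\[
x\geq0,\qquad\sigma(x)\leq n,\qquad\|z\|\leq s.
\]
Assume that $z\geq0$ or $x\leq\one$, and that $\mu=\sigma(x)\sigma(z)/n$ is an
integer. If $\ip xz\neq\mu$, then $\ip{x\cdot g}{z}>\mu$ for some product $g$
of at most $10\,s\,(n\lambda)^{3/2}$ members of $\Gamma$.
\end{lem}

The proof takes up this subsection. Note that $\ip xz\neq\mu$ implies
$z\neq0$. Denote
\[
\alpha=\sigma(x)/n\in[0,1],\qquad
K=\left\lceil4s\sqrt n\,\lambda^{3/2}\right\rceil.
\]
As $\lambda>1$, we have $K\geq2s\lambda$ and
$2Kn\leq10\,s\,(n\lambda)^{3/2}$. We suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\ip{x\cdot g}{z}\leq\mu\quad\text{for all }g\in\Gamma^{\leq2Kn}.
\end{equation}

First we remove the features of $x$ that the orbit of $z$ cannot detect, while
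keeping the vector nonnegative. Let $M$ be the span of $z\cdot G$, and let
$\pi$ be the orthogonal projection onto $M$. Since $M$ is invariant under $G$,
the projection commutes with the action of $G$. Let $N\subseteq G$ be the
stabilizer of $\pi(x)$, and put
\[
\hat x=\frac1{|N|}\sum_{h\in N}x\cdot h.
\]
This vector has the following properties:
\begin{enumerate}
\item[(i)] We have $\hat x\geq0$ and $\sigma(\hat x)=\alpha n$. If
$x\leq\one$, then $\hat x\leq\one$.
\item[(ii)] We have $\pi(\hat x)=\pi(x)$. Hence
$\ip{\hat x\cdot g}{u}=\ip{x\cdot g}{u}$ for all $g\in G$ and $u\in M$.
\item[(iii)] The map $\pi$ is injective on $\hat x\cdot G$. Indeed,
$\pi(\hat x\cdot g)=\pi(\hat x\cdot g')$ implies $g'g^{-1}\in N$, and $N$
fixes $\hat x$.
\end{enumerate}

Let $B_0,B_1,\dots$ be the balls of $\hat x$ with respect to $\Gamma$, with
growth rates $\varepsilon_i$. Let $C_0,C_1,\dots$ be the balls of $z$ with
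respect to $\Gamma^{-1}$. By Lemma~\ref{lem:mean}(2) we can fix
$j\in\{1,\dots,K\}$ such that the growth rate $\eta$ of $C_j$ satisfies
\begin{equation}\label{eq:eta}
\eta\leq s\lambda/K\leq1/2.
\end{equation}
For $v\in B_K$ and $u\in C_j$ define the deficit
\[
\Delta(v,u)=\mu-\ip vu=\ip{\alpha\one-v}{u}.
\]
We can write $v=\hat x\cdot g$ and $u=z\cdot h^{-1}$ with
$g,h\in\Gamma^{\leq Kn}$. Then $\ip vu=\ip{x\cdot gh}{z}$ by (ii). Together
with (\ref{eq:contra}), this shows that \emph{every deficit is a nonnegative
integer}. For $i\in\{1,\dots,K\}$, let $\nu_i$ be the average of $\Delta$ over
$B_i\times C_j$. We estimate $\nu_i$ from both sides.

\begin{lem}\label{lem:upper}
For each $i\in\{1,\dots,K\}$ we have $\nu_i\leq s\eta\varepsilon_i$.
\end{lem}

\begin{proof}
Let $\bar x$ and $\bar z$ be the means of $B_i$ and $C_j$. Write $z^+$ and
$z^-$ for the positive and negative parts of $z$. We apply
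Lemma~\ref{lem:mean}(1) to $C_j$ with $\varphi(t)=\max(t,0)$ and with
$\varphi(t)=\max(-t,0)$. It shows that the means of the positive and the
negative parts of the members of $C_j$ have the form
\[
(1-\eta)\frac{\sigma(z^{\pm})}{n}\one+r^{\pm},\qquad r^{\pm}\geq0.
\]
Comparing coordinate sums gives $\sigma(r^{\pm})=\eta\,\sigma(z^{\pm})$. So
$\bar z$ is a multiple of $\one$ plus $r^+-r^-$, where
$\sigma(r^+)+\sigma(r^-)\leq s\eta$. If $z\geq0$, then $r^-=0$.

The vector $y=\bar x-\alpha\one$ is orthogonal to $\one$. Therefore
\[
\nu_i=-\ip y{\bar z}=-\ip y{r^+}+\ip y{r^-}.
\]
By (i) and Lemma~\ref{lem:mean}(1), applied to $B_i$ with
$\varphi(t)=\max(t,0)$, we have $\bar x\geq(1-\varepsilon_i)\alpha\one$. Thus
$y\geq-\varepsilon_i\one$, which settles the case $z\geq0$. If $x\leq\one$,
the choice $\varphi(t)=\max(1-t,0)$ also gives
$\one-\bar x\geq(1-\varepsilon_i)(1-\alpha)\one$, so
$y\leq\varepsilon_i\one$. In both cases
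$\nu_i\leq\varepsilon_i\bigl(\sigma(r^+)+\sigma(r^-)\bigr)\leq
s\eta\varepsilon_i$.
\end{proof}

The opposite estimate uses the integrality of the deficits. Denote
\[
L_i=1+\ln|B_i|.
\]

\begin{lem}\label{lem:lower}
For each $i\in\{1,\dots,K\}$ we have $L_i\leq8n\lambda\nu_i$.
\end{lem}

\begin{proof}
Let the cost of $u\in C_j$ be the average of $\Delta(v,u)$ over $v\in B_i$. By
Lemma~\ref{lem:basis} and (\ref{eq:eta}), the set $C_j$ contains a basis
$u_1,\dots,u_r$ of $M$ of total cost at most
\[
\frac{n|C_j|}{|C_{j-1}|}\,\nu_i=\frac{n\nu_i}{1-\eta}\leq2n\nu_i.
\]
Encode each $v\in B_i$ by the sequence of nonnegative integers
\[
E(v)=\bigl(\Delta(v,u_1),\dots,\Delta(v,u_r)\bigr),
\]
and call the sum of its terms the \emph{weight} of $v$. The average weight
over $B_i$ is the total cost of the basis, so it is at most $2n\nu_i$. We make
two observations:
\begin{itemize}
\item The encoding is injective. The sequence $E(v)$ determines $\pi(v)$,
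which determines $v$ by (iii).
\item No weight is zero. Otherwise $\alpha\one-v$ would be orthogonal to $M$.
But for $v=\hat x\cdot g$, property (ii) gives
$\ip{\alpha\one-v}{z\cdot g}=\mu-\ip xz\neq0$.
\end{itemize}
The second observation implies $2n\nu_i\geq1$.

By Markov's inequality, at least half of the members of $B_i$ have weight at
most $4n\nu_i$. There are at most $(n+1)^{\lfloor t\rfloor}\leq e^{\lambda t}$
sequences of $r\leq n$ nonnegative integers with sum at most $t$. Hence
$|B_i|\leq2e^{4n\lambda\nu_i}$, and
\[
L_i\leq2+4n\lambda\nu_i\leq8n\lambda\nu_i.\qedhere
\]
\end{proof}

Now we can finish the proof of Lemma~\ref{lem:key}. Put
$\gamma=8ns^2\lambda^2/K$. The last two lemmas, with (\ref{eq:rate}) and
(\ref{eq:eta}), give
\[
L_i\leq8n\lambda s\eta\,\varepsilon_i\leq\gamma\,(L_i-L_{i-1})
\]
for each $i\in\{1,\dots,K\}$. So
$L_{i-1}\leq(1-1/\gamma)L_i\leq e^{-1/\gamma}L_i$. We have $L_0=1$, and the
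choice of $K$ ensures that $K/\gamma=K^2/(8ns^2\lambda^2)\geq2\lambda$. It
follows that
\[
L_K\geq e^{K/\gamma}\geq(2n+1)^2.
\]
On the other hand $|B_K|\leq n!$, so $L_K\leq1+n^2$. This contradiction
refutes (\ref{eq:contra}) and proves Lemma~\ref{lem:key}.

\subsection{From an Excess to a Reset Word}

For the rest of the paper, $A$ is a synchronizing permutation-transitive
automaton and $d$ is the largest defect of its letters. Since $n\geq2$, we
have $d\geq1$. The proof of the next lemma begins with the dimension argument
of Kari \cite{Kar}. Lemma~\ref{lem:key} then takes the place of the Eulerian
property.

\begin{lem}\label{lem:extend}
Every nonempty proper subset $S$ of $Q$ is extended by a word of length at
most $11\,s\,(n\lambda)^{3/2}$, where $s=\min(|S|,2d)$.
\end{lem}

\begin{proof}
For a word $w$ put
\[
v_w=[S\cdot w^{-1}]-\frac{|S|}{n}\one,\qquad\text{so that}\qquad
\sigma(v_w)=|S\cdot w^{-1}|-|S|.
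\]
For a letter $a$ we have $v_{aw}(q)=v_w(q\cdot a)$, so $v_{aw}$ is the image
of $v_w$ under a linear map that depends only on $a$. Consequently, the spans
of the sets $\{v_w\mid|w|\leq t\}$ increase strictly with $t$ until they
become constant. The span for $t=0$ is nonzero, so the span for $t=n-1$
contains every $v_w$.

A reset word followed by a suitable word over $\Pi$ sends all states into $S$,
and such a word $w$ has $\sigma(v_w)=n-|S|\neq0$. Hence $\sigma(v_w)\neq0$ for
some $w$ of length at most $n-1$. Take a shortest such word and write it as
$bw'$, where $b$ is a letter. The set $Y=S\cdot(w')^{-1}$ then satisfies
\[
|Y|=|S|,\qquad\ip{f_b}{[Y]}=|Y\cdot b^{-1}|\neq|Y|.
\]
We apply Lemma~\ref{lem:key} in one of two ways:
\begin{itemize}
\item If $s=|S|$, take $\Gamma=\Pi$, $x=f_b$ and $z=[Y]$. Here $\sigma(x)=n$,
$z\geq0$, $\|z\|=s$ and $\mu=|Y|$.
\item If $s=2d$, take $\Gamma=\Pi^{-1}$, $x=[Y]$ and $z=f_b-\one$. Here
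$x\leq\one$ and $\sigma(z)=0$, so $\mu=0$. The negative coordinates of $z$ are
equal to $-1$ and correspond to the states outside $Q\cdot b$, so
$\|z\|\leq2d$. For $g\in\Pi^{\star}$ we have
$\ip{x\cdot g^{-1}}{z}=\ip{f_b\cdot g}{[Y]}-|Y|$.
\end{itemize}
Either way we obtain a word $g\in\Pi^{\star}$ of length at most
$10\,s\,(n\lambda)^{3/2}$ with $\ip{f_b\cdot g}{[Y]}>|Y|$. By (\ref{eq:size}),
the word $bgw'$ extends $S$. Its length is at most
$10\,s\,(n\lambda)^{3/2}+n-1\leq11\,s\,(n\lambda)^{3/2}$.
\end{proof}

Starting from one state and extending repeatedly, we get sets that collapse
quickly.

\begin{lem}\label{lem:collapse}
For each $m\in\{1,\dots,n\}$, some set of $m$ states is collapsed by a word of
length at most
\[
11\,(n\lambda)^{3/2}\sum_{i=1}^{m-1}\min(i,2d).
\]
\end{lem}

\begin{proof}
For $m=1$ the empty word suffices. Let $w$ collapse a set $R$ of $m<n$ states,
and let $w'$ be the word extending $R$ given by Lemma~\ref{lem:extend}. Then
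$w'w$ collapses $R\cdot(w')^{-1}$, and so it collapses a set of exactly $m+1$
states. The claim follows by induction.
\end{proof}

For $m=n$ the collapsing word is a reset word of length at most
$22\,d\,n^{5/2}\lambda^{3/2}$. This is the third claim of
Theorem~\ref{thm:main}. To get rid of $d$, we use Lemma~\ref{lem:collapse} for
a smaller $m$ and move two given states into the set that it provides. The
resulting lemma is the first claim of the theorem.

\begin{lem}\label{lem:compress}
Every set $S$ of $k\geq2$ states is compressed by a word of length at most
$50\,(n/k)^2(n\lambda)^{3/2}$.
\end{lem}

\begin{proof}
For $k=2$ the bound exceeds $\binom n2$, so assume $k\geq3$. Let
$m=\lfloor2n/k\rfloor+1$. Then
\[
2n/k<m\leq\min(n,3n/k).
\]
By Lemma~\ref{lem:collapse}, there are a set $R$ of $m$ states and a word $w$
that collapses $R$ and has length at most
$\frac{11}{2}m(m-1)(n\lambda)^{3/2}$.

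Consider the balls of $[R]$ with respect to $\Pi^{-1}$. Their members are
vectors $[R\cdot g^{-1}]$ with $g\in\Pi^{\star}$. By Lemma~\ref{lem:mean}(2),
some ball of index at most $\lceil2m\lambda\rceil$ has growth rate at most
$1/2$. By Lemma~\ref{lem:mean}(1), each coordinate of the mean of this ball is
at least $m/(2n)$. So the average of $|S\cap R\cdot g^{-1}|$ over the members
of this ball is at least $km/(2n)>1$.

It follows that some $g\in\Pi^{\star}$ of length at most
$n\lceil2m\lambda\rceil\leq3mn\lambda$ sends two distinct states of $S$ into
$R$. The word $gw$ compresses $S$, and
\[
|gw|\leq\left(3m+\tfrac{11}{2}m(m-1)\right)(n\lambda)^{3/2}
\leq\tfrac{11}{2}m^2(n\lambda)^{3/2}\leq50\,(n/k)^2(n\lambda)^{3/2}.\qedhere
\]
\end{proof}

It remains to prove the second claim. The greedy algorithm meets each size
$k\in\{2,\dots,n\}$ at most once. By Lemma~\ref{lem:compress} and the bound
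$\binom n2$, it spends at most $h(k)$ letters on a set of size $k$, where
\[
h(t)=\min\left(a,\frac{b}{t^2}\right),\qquad a=\frac{n^2}{2},\qquad
b=50\,n^{7/2}\lambda^{3/2}.
\]
The function $h$ is nonincreasing, so the resulting reset word has length at
most
\[
\sum_{k=2}^{n}h(k)\leq\int_0^{\infty}h(t)\,dt=2\sqrt{ab}
=10\,n^{11/4}\lambda^{3/4}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
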